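# Chiral differential operators over an arbitrary ring: the spin and string obstructions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbounov, Malikov and Schechtman classified sheaves of chiral differential operators on a smooth variety. Their obstruction is $\mathrm{ch}_2=\frac12c_1^2-c_2$, and their theory requires $2$ to be invertible. We give the classification for smooth separated schemes over every commutative ring, including $\mathbb Z$ and fields of characteristic $2$. There is a new primary obstruction, $c_1$ modulo $2$. Each trivialization of it determines a secondary obstruction, which is a half of $c_1^2-2c_2$.

## 1. Introduction

Throughout, $k$ is a commutative ring and $X$ is a smooth separated $k$-scheme of relative dimension $n$. The sheaves $T$, $\Omega^i$ and $\omega_X=\Omega^n$ are relative to $k$. Cohomology is Zariski hypercohomology, and two-term complexes lie in degrees $0,1$. Put
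$$\mathcal G=[\Omega^2\xrightarrow{d}\Omega^{3,\mathrm{cl}}].$$
A *CDO* (sheaf of chiral differential operators) is a sheaf of graded vertex algebras generated by functions and vector fields, with the Poincaré–Birkhoff–Witt (PBW) property. Definition 2.1 makes this precise.

### 1.1. Known results

Let $k$ be a field of characteristic $0$. The main theorem of Schechtman [S, 3.7], which sharpens [GMS], says that a vertex algebroid on $X$ exists if and only if $\mathrm{ch}_2(T)=0$ in $H^2(X,\mathcal G)$. Isomorphism classes then form an $H^1(X,\mathcal G)$-torsor, and automorphism groups are $H^0(X,\mathcal G)$. By the PBW theorem [GMS, 9.18], this also classifies CDOs.

The most general base treated in [GMS] is a ring containing $\frac12$. This generality applies to vertex algebroids, and the PBW theorem is explicitly excepted from it. Other proofs and extensions [BD, Br, KV, Ch, GGW], and the recent deformation theory of Butson and Nair [BN], are in characteristic $0$. Dhillon and Losev [DL] construct CDOs on smooth affine group schemes over certain rings, and use them in positive characteristic. I know of no classification when $2$ is not invertible.

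### 1.2. New results

We remove every hypothesis on $k$, and we classify the vertex algebras themselves.

Put $\bar k=k/2k$ and ${}_2k=\{c\in k:2c=0\}$. Let $X'$ be the Frobenius twist of $X\otimes\bar k$ over $\bar k$. We regard sheaves on $X'$ as sheaves on $X$, and a prime denotes pullback along $X'\to X$.

Let $\widetilde\Omega^2$ be the sheaf of skew-symmetric bilinear forms $B$ on $T$ with $d(B(\xi,\xi))=0$ for all $\xi$. It contains the alternating forms $\Omega^2$, with equality if ${}_2k=0$. The usual formula for $d$ gives a complex
$$\widetilde{\mathcal G}=[\widetilde\Omega^2\to\Omega^{3,\mathrm{cl}}].$$

Chern classes $c_i$ are taken in $H^{2i}(X,\Omega^{\ge i})$. Since $\mathcal G=\tau_{\le1}(\Omega^{\ge2}[2])$, the group $H^2(X,\mathcal G)$ is a subgroup of $H^4(X,\Omega^{\ge2})$. By Lemma 7.1 it contains $c_2$ and all products of two first Chern classes.

We construct a two-term complex $\mathcal K\supset\widetilde{\mathcal G}$, and for each vector bundle $E$ a class $\widehat{\mathrm{ch}}_2(E)\in H^2(X,\mathcal K)$, given by a cocycle without denominators. Write $\iota:\mathcal G\to\mathcal K$ for the inclusion.

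**Theorem A.** *A CDO on $X$ exists if and only if $\widehat{\mathrm{ch}}_2(T)=0$. In that case the isomorphism classes form a torsor under $H^1(X,\mathcal K)$, and every CDO has automorphism group $H^0(X,\mathcal K)$.*

**Theorem B.**

1. *There is an exact triangle $\widetilde{\mathcal G}\to\mathcal K\xrightarrow{\theta}\Omega^1_{X'}[-1]\to$, and $\widetilde\Omega^2/\Omega^2\cong\Omega^1_{X'}\otimes_{\bar k}{}_2k$.*
2. *The class $\widehat{\mathrm{ch}}_2$ is additive in short exact sequences, and $\theta\,\widehat{\mathrm{ch}}_2(E)=c_1(E')\in H^1(X',\Omega^1_{X'})$.*
3. *We have $\widehat{\mathrm{ch}}_2(E)=\widehat{\mathrm{ch}}_2(\det E)-\iota c_2(E)$ and $2\,\widehat{\mathrm{ch}}_2(E)=\iota(c_1(E)^2-2c_2(E))$.*
4. *There is a map $\nu:\mathcal K\to\mathcal G$ with $\nu\,\widehat{\mathrm{ch}}_2(E)=c_1(E)^2-2c_2(E)$.*

If $\frac12\in k$, then $\iota$ is a quasi-isomorphism and $\widehat{\mathrm{ch}}_2=\mathrm{ch}_2$. So Theorem A contains the theorem of [S]. In general the obstruction has two stages, analogous to $w_2$ and $\frac12p_1$ in topology.

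**Theorem C.** *Write $c_i=c_i(T)$.*

1. *Every CDO $V$ determines a connection $\nabla_V$ on $\omega_{X'}$.*
2. *Every connection $\nabla$ on $\omega_{X'}$ determines a class $\lambda(\nabla)\in H^2(X,\widetilde{\mathcal G})$ with $2\lambda(\nabla)=c_1^2-2c_2$. A CDO with $\nabla_V=\nabla$ exists if and only if $\lambda(\nabla)=0$. The isomorphism classes of such CDOs then form an $H^1(X,\widetilde{\mathcal G})$-torsor.*
3. *If $\omega_X\cong L^{2}$, and $\nabla$ is the connection for which squares of sections of $L'$ are horizontal, then $\lambda(\nabla)=2c_1(L)^2-c_2$.*

In particular, if $k$ and $H^4(X,\Omega^{\ge2})$ have no $2$-torsion, a CDO exists if and only if $c_1(T')=0$ in $H^1(X',\Omega^1_{X'})$ and $c_1^2=2c_2$.

**Corollary D.**

1. *If $n=1$ and ${}_2k=0$, isomorphism classes of CDOs correspond bijectively to connections on $\omega_{X'}$.*
2. *For $n\ge2$, the space $\mathbb P^n_k$ has a CDO if and only if $n+1=0$ in $k$.*
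3. *The Hirzebruch surface $F_m$ over $k$ has a CDO if and only if $m$ is even or $2\in k^\times$.*
4. *The flag scheme of a split semisimple group over $\mathbb Z$ has a CDO, unique up to unique isomorphism.*
5. *There is a smooth projective fivefold over $\mathbb F_2$ which has no CDO, although $\omega_X$ is a square and $c_1^2-2c_2=0$.*

Thus the classical criterion fails in both directions, even when $\frac12c_1^2-c_2$ is an integral class. The surface $F_1$ has $\mathrm{ch}_2=0$ but no CDO over $\mathbb F_2$ or $\mathbb Z$. The space $\mathbb P^5_{\mathbb F_2}$ has a CDO, although $\mathrm{ch}_2=3c_1(\mathcal O(1))^2\ne0$.

The gluing strategy is that of [GMS, S]. The local construction uses Taylor expansion as in [MSV], and the description of CDOs by distributions on loop space from [KV].

## 2. CDOs and their structure tensors

We use Borcherds' definition of a vertex algebra over a ring [GMS, 0.5; Ma]. All vertex algebras are $\mathbb Z_{\ge0}$-graded. Put $D^{(j)}a=a_{(-1-j)}\mathbf 1$ and $D=D^{(1)}$, so that $D^2=2D^{(2)}$. We use the identities
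$$[a_{(r)},b_{(s)}]=\sum_{j\ge0}\binom rj(a_{(j)}b)_{(r+s-j)},\tag{V1}$$
$$(a_{(-1)}b)_{(r)}=\sum_{j\ge0}\big(a_{(-1-j)}b_{(r+j)}+b_{(r-1-j)}a_{(j)}\big),\tag{V2}$$
$$a_{(r)}b=\sum_{j\ge0}(-1)^{r+1+j}D^{(j)}(b_{(r+j)}a).\tag{V3}$$

A *chart* is an affine open $U=\operatorname{Spec}A$ with étale coordinates $x^1,\dots,x^n$. Put $\partial_i=\partial/\partial x^i$, and let $L_i$ be the Lie derivative along $\partial_i$. A coordinate index occurring once up and once down is summed.

Let $\mathcal J$ be the graded algebra of functions on the arc space of $X$ [Vo]. It is generated by symbols $D^{(j)}f$, subject to the condition that $f\mapsto\sum_j D^{(j)}f\,z^j$ be a $k$-algebra homomorphism. It is a commutative vertex algebra with $\mathcal J_0=\mathcal O$, $\mathcal J_1=\Omega^1$ and $Df=df$. On a chart,
$$\mathcal J(U)=A[x^i_r:r\ge1],\qquad x^i_r=D^{(r)}x^i .$$

Let $V$ be a sheaf of graded vertex $k$-algebras with $V_0=\mathcal O$. The modes of $V_0$ commute by (V1), so there is a canonical morphism $\mathcal J\to V$. On a chart, *momenta* are sections $p_1,\dots,p_n$ of $V_1$ with $p_{i(0)}f=\partial_if$ for all $f\in\mathcal O$. Fix an order on the modes $p_{i(-r)}$, $r\ge1$, and let $p_M$ run through the ordered monomials in them.

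**Definition 2.1.** The sheaf $V$ is a *CDO* if $X$ is covered by charts with momenta for which
$$\bigoplus_M\mathcal J\to V,\qquad(u_M)\mapsto\sum_M p_Mu_M\tag{PBW}$$
is an isomorphism. Morphisms of CDOs preserve the grading and are the identity on $\mathcal O$.

Let $V$ be a CDO. The map $\pi(v)=v_{(0)}|_{\mathcal O}$ gives an exact sequence
$$0\to\Omega^1\to V_1\xrightarrow{\pi}T\to0,$$
since $\pi(p_{i(-1)}f)=f\partial_i$ by (V2). By (V1), $\pi(v_{(0)}v')=[\pi v,\pi v']$.

If $\pi v=\eta$, then $[v_{(r)},f_{(s)}]=(\eta f)_{(r+s)}$. Hence the modes $v_{(r)}$ with $r\ge0$ preserve $\mathcal J$, and their action on it depends only on $\eta$. Together with (V3), this gives, for $\alpha\in\Omega^1$,
$$f_{(0)}v=-\eta f,\quad v_{(1)}\alpha=\alpha_{(1)}v=\alpha(\eta),\quad v_{(0)}\alpha=L_\eta\alpha,\quad \alpha_{(0)}v=-d\alpha(\eta,\cdot).\tag{2.1}$$

For momenta $p$, define the *structure tensors*
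$$g_{ij}=p_{i(1)}p_j\in\mathcal O,\qquad h_{ij}=p_{i(0)}p_j=h_{ijl}\,dx^l\in\Omega^1.$$

**Lemma 2.2.** *In a CDO, momenta exist on every chart, and all momenta satisfy* (PBW). *The action of the modes of $\mathcal J$ and of the $p_i$ in the decomposition* (PBW) *depends only on $(g,h)$.*

*Proof.* Momenta exist because $H^1(U,\Omega^1)=0$.

Suppose $p$ satisfies (PBW), and filter $V$ by the length of $M$. By (V1), the commutator of a mode of $p_i$ with a mode of $p_j$ or of $\mathcal J$ is a combination of modes of $\mathcal J$, determined by $(g,h)$. Reordering, by induction on length, therefore computes the action of all these modes from $(g,h)$.

The same induction shows that the modes of $\mathcal J$, and the $p_{i(r)}$ with $r\ge0$, preserve the filtration. It identifies $\operatorname{gr}V$ with a polynomial ring $\mathcal J[\tau_{i,r}:r\ge1]$, on which $p_{i(-r)}$ acts as $\tau_{i,r}$. For $u\in\mathcal J$ and $j\ge0$, the mode $u_{(-1-j)}$ acts as $D^{(j)}u$, and $u_{(j)}$ acts as $0$.

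Any other momenta, for any coordinates, are locally $q_j=p_{i(-1)}\Phi^i_j+\alpha_j$, with $\Phi$ invertible and $\alpha_j\in\Omega^1$. By (V2), $q_{j(-r)}$ raises the filtration by at most one and acts on $\operatorname{gr}V$ as
$$\sum_{s=1}^rD^{(r-s)}(\Phi^i_j)\,\tau_{i,s}.$$
This is an invertible block-triangular change of variables, so $q$ satisfies (PBW). ∎

In particular, every morphism of CDOs is an isomorphism.

**Lemma 2.3.** *The structure tensors satisfy*
$$g_{ij}=g_{ji},\qquad h_{ij}+h_{ji}=dg_{ij},\tag{Z1}$$
$$h_{ijl}+h_{ilj}=\partial_ig_{jl},\tag{Z2}$$
$$\partial_ih_{jlm}-\partial_jh_{ilm}+\partial_lh_{ijm}-\partial_mh_{ijl}=0,\tag{Z3}$$
$$Dh_{ii}=D^{(2)}g_{ii}\quad\text{in }\mathcal J_2,\text{ for each }i.\tag{Z4}$$

*Proof.* (Z1) is (V3). For (Z2) and (Z3), apply the derivation $p_{i(0)}$ to $p_{j(1)}p_l$ and $p_{j(0)}p_l$, and use (2.1). Finally, (V1) gives
$$0=[p_{i(-1)},p_{i(-1)}]\mathbf 1=Dh_{ii}-D^{(2)}g_{ii}.\qquad∎$$

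Equations (Z1)–(Z3) are the vertex algebroid axioms of [S, 2.3] evaluated on momenta. Equation (Z4) is an additional condition, in weight two. Its double follows from (Z1), so it is automatic if ${}_2k=0$. It is not automatic in general: on $\mathbb A^1_{\mathbb F_2}$, the data $g=0$, $h_{11}=x\,dx$ satisfy (Z1)–(Z3) but not (Z4).

## 3. The local classification

**Theorem 3.1.** *On a chart, every solution $(g,h)$ of* (Z1)–(Z4) *comes from a CDO with momenta. Two CDOs with momenta are related by an isomorphism matching the momenta if and only if they have the same $(g,h)$. That isomorphism is unique.*

We use Mason's existence theorem for vertex rings [Ma, Theorem 4.3 and §4.6], in the following form.

> Let $V$ be an abelian group and $\mathbf 1\in V$. Let $\sigma=\sum_{j\ge0}\sigma_jw^j$ be a series of endomorphisms with $\sigma_0=\mathrm{id}$, $\sigma_i\sigma_j=\binom{i+j}i\sigma_{i+j}$ and $\sigma\mathbf 1=\mathbf 1$. Suppose given mutually local fields $a(z)$ with $a(z)\mathbf 1\in V[[z]]$ and $\sigma a(z)=a(z+w)\sigma$, whose modes generate $V$ from $\mathbf 1$. Then $V$ has a unique vertex ring structure with vacuum $\mathbf 1$, with $D^{(j)}=\sigma_j$, and with $Y(a_{(-1)}\mathbf 1,z)=a(z)$.

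If the data are graded and $k$-linear, so is the resulting structure.

*Proof of Theorem 3.1.* If the structure tensors agree, the bijection $p_Mu\mapsto p'_Mu$ commutes with the modes of a generating set, by Lemma 2.2. So it is an isomorphism, and it is the only one matching the momenta. The converse is clear. It remains to prove existence. Put $J=\mathcal J(U)$.

**Step 1: functions on loops.** Take variables $x^i_r$ of weight $r$, for $r\in\mathbb Z\setminus\{0\}$, and put $x^i_0=x^i$. Let $\widehat R$ be the ring of all formal, possibly infinite, $A$-linear combinations of monomials in these variables. Define $\widehat R_z$ in the same way with coefficients in $A[z^{\pm1}]$.

By étaleness there is a unique $k$-algebra homomorphism $A\to\widehat R_z$, $f\mapsto f(z)$, such that $f(z)$ has constant term $f$ and
$$x^i(z)=\sum_{r\in\mathbb Z}x^i_rz^r.$$
It is given by Taylor's formula with divided derivatives. It extends to a homomorphism $J\to\widehat R_z$, $u\mapsto u(z)$, taking $D^{(j)}$ to the divided derivative $\partial_z^{(j)}$.

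For $\varphi\in k[z^{\pm1}]$ put $\int\varphi u=\operatorname{Res}_z\varphi(z)u(z)\in\widehat R$. Then
$$\textstyle\int\varphi\,D^{(j)}u=(-1)^j\int(\partial_z^{(j)}\varphi)\,u.\tag{3.1}$$
Let $R\subset\widehat R$ be the $k$-subalgebra generated by the $\int\varphi u$ with $u\in J_0\oplus J_1$. It is graded, since $\int z^ru$ has weight $\operatorname{wt}(u)-r-1$. Setting $x^i_r=0$ for $r<0$ sends $u(z)$ to $\sum_j D^{(j)}u\,z^j$. This defines a surjection $\epsilon:R\to J$.

Let $\partial_{i,z^r}=\partial/\partial x^i_r$, where for $r=0$ this means $\partial_i$ acting on coefficients. Define $\partial_{i,\varphi}$ by linearity in $\varphi$. These derivations commute. For $f\in A$ and $\alpha\in J_1$,
$$\partial_{i,\varphi}f(z)=\varphi\cdot(\partial_if)(z),\qquad\partial_{i,\varphi}\alpha(z)=\varphi\cdot(L_i\alpha)(z)+\varphi'\cdot\alpha(\partial_i)(z).\tag{3.2}$$
The first formula compares two derivations of $A$ that agree on the coordinates. The second follows from it. Thus the $\partial_{i,\varphi}$ preserve $R$.

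**Step 2: a closed alternating form.** For $a=(i,\varphi)$ and $b=(j,\psi)$, with $\varphi,\psi$ powers of $z$, put
$$\textstyle W_{ab}=\int\varphi\psi\,h_{ij}+\int\varphi'\psi\,g_{ij}\in R.\tag{3.3}$$
By (Z1) and (3.1), $W_{ab}=-W_{ba}$. In particular $2W_{aa}=0$. For $a=(i,z^r)$, (Z4) and (3.1) give
$$\textstyle0=\int z^{2r+1}(D^{(2)}g_{ii}-Dh_{ii})=(2r+1)W_{aa}.$$
Hence $W_{aa}=0$.

Let $c=(l,\chi)$. By (3.2), $\partial_aW_{bc}-\partial_bW_{ac}+\partial_cW_{ab}$ is the residue of
$$\begin{aligned}&\varphi\psi\chi\,(L_ih_{jl}-L_jh_{il}+L_lh_{ij})+\varphi'\psi\chi\,(h_{jli}-\partial_jg_{il}+\partial_lg_{ij})\\&\qquad+\varphi\psi'\chi\,(\partial_ig_{jl}-h_{ilj})+\varphi\psi\chi'\,h_{ijl}.\end{aligned}$$
The first bracket is $dh_{ijl}$ by (Z3). The other two brackets equal $h_{ijl}$ by (Z1) and (Z2). So the expression is $\partial_z(\varphi\psi\chi\,h_{ijl}(z))$, and
$$\partial_aW_{bc}-\partial_bW_{ac}+\partial_cW_{ab}=0.\tag{3.4}$$

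**Step 3: the vacuum module.** Let $\mathcal D$ be the $k$-algebra generated by $R$ and symbols $P_a$, for $a=(i,z^r)$, with relations
$$[P_a,F]=\partial_aF\quad(F\in R),\qquad[P_a,P_b]=W_{ab}.\tag{3.5}$$
For any total order on the indices, the ordered monomials in the $P_a$ form a basis of $\mathcal D$ as a right $R$-module. To see this for finitely many indices, adjoin the generators one at a time. By (3.4), the assignment $F\mapsto\partial_cF$, $P_a\mapsto W_{ca}$ is a derivation of the algebra already constructed. Since $W$ is alternating, adjoining $P_c$ gives exactly the Ore extension by this derivation. The general case is a direct limit.

Let $\mathcal D_+$ be generated by $R$ and the $P_{i,z^r}$ with $r\ge0$. It has the analogous presentation and basis. For its indices, $\epsilon(W_{ab})=0$ and $\epsilon\partial_a=\partial_a\epsilon$. So $\mathcal D_+$ acts on $J$, with $R$ acting through $\epsilon$ and $P_a$ acting as $\partial_a$. Put
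$$V=\mathcal D\otimes_{\mathcal D_+}J=\bigoplus_MP_M\otimes J,\qquad\mathbf 1=1\otimes1,\tag{3.6}$$
where $P_M$ runs through the ordered monomials in the $P_{i,z^r}$ with $r<0$. Give $P_{i,z^r}$ weight $-r$. Then $V$ is nonnegatively graded and $V_0=A$.

The series $f(z)$ and $P_i(z)=\sum_rP_{i,z^r}z^{-r-1}$ are fields on $V$, because of the grading. They are regular on $\mathbf 1$, and their modes generate $V$. The $f(z)$ commute with one another, and
$$[P_{i,z^r},f(w)]=w^r(\partial_if)(w),\qquad[P_{i,z^r},P_j(w)]=w^rh_{ij}(w)+rw^{r-1}g_{ij}(w).$$
So these fields are mutually local.

**Step 4: translation.** Define $\sigma:\widehat R\to\widehat R[[w]]$ by the substitution
$$f\mapsto\sum_jD^{(j)}f\,w^j,\qquad x^i_r\mapsto\sum_j\binom{r+j}jx^i_{r+j}w^j.$$
For $r<0$, only variables with negative index occur in the last sum. We have $\sigma(u(z))=u(z+w)$. This is immediate for $u=x^i$, follows for $u\in A$ by étaleness, and then follows for $u\in J$. By (3.1),
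$$\textstyle\sigma\int\varphi u=\int\varphi(z-w)\,u .$$
So the coefficients $\sigma_j$ of $\sigma$ preserve $R$ and $\ker\epsilon$.

Put $\sigma P_{i,\varphi}=P_{i,\varphi(z-w)}$, extended linearly and expanded in powers of $w$. Formulas (3.2) and (3.3) involve only products and derivatives of the test functions. Hence $\sigma$ preserves the relations (3.5), and defines a homomorphism $\mathcal D\to\mathcal D[[w]]$.

The module $V$ is the quotient of $\mathcal D$ by the left ideal generated by $\ker\epsilon$ and the $P_{i,\varphi}$ with $\varphi\in k[z]$. The $\sigma_j$ preserve this ideal, so they act on $V$. By construction, $\sigma\mathbf 1=\mathbf 1$ and $\sigma a(z)=a(z+w)\sigma$ for our fields. Translations by $w$ and $w'$ compose to translation by $w+w'$, which gives $\sigma_i\sigma_j=\binom{i+j}i\sigma_{i+j}$.

Mason's theorem now makes $V$ a vertex algebra. The elements $p_i=P_{i,z^{-1}}\mathbf 1$ are momenta, and (3.6) is (PBW). By (3.3), $p_{i(0)}p_j=h_{ij}$ and $p_{i(1)}p_j=g_{ij}$. The construction commutes with restriction to affine opens of $U$, and by (3.6) it defines a sheaf. ∎

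## 4. Changes of coordinates and the complex $\mathcal K$

### 4.1. Tensors

Let $\mathcal P$ be the sheaf of pairs $(g,h)$, where $g$ is an $\mathcal O$-bilinear form on $T$ and $h:T\times T\to\Omega^1$ is biadditive, with
$$h(\xi,f\eta)=fh(\xi,\eta),\qquad h(f\xi,\eta)=fh(\xi,\eta)+g(\xi,\eta)\,df.$$
On a chart, such a pair is freely determined by its values $g_{ij},h_{ij}$ on the coordinate fields:
$$h(\xi,\eta)=\xi^i\eta^jh_{ij}+\eta^jg_{ij}\,d\xi^i.$$
Thus momenta $p$ give a section $\zeta(p)$ of $\mathcal P$. Such pairs also describe exact Courant algebroids with a splitting that need not be isotropic; compare [Br].

For a bilinear form $B\in\Omega^1\otimes\Omega^1$, write $B\xi=B(\xi,\cdot)$. Define $\delta B=(g,h)$ by
$$g=B+B^t,\qquad h(\xi,\eta)=L_\xi(B\eta)-d(B\xi)(\eta,\cdot)-B[\xi,\eta].$$
The Leibniz rule shows that $\delta B\in\mathcal P$. In coordinates,
$$h_{ijl}=\partial_iB_{jl}-\partial_jB_{il}+\partial_lB_{ij}.\tag{4.1}$$
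The momenta for given coordinates form a torsor under bilinear forms, by $(p+B)_i=p_i+B\partial_i$. By (2.1),
$$\zeta(p+B)=\zeta(p)+\delta B.\tag{4.2}$$

For invertible matrices of functions $\Phi,\Psi$ of the same size, put $\rho=d\Phi\,\Phi^{-1}$ and $\ell=\Psi^{-1}d\Psi$. Define $\kappa(\Phi)\in\mathcal P$ and $\beta(\Psi,\Phi)\in\Omega^1\otimes\Omega^1$ by
$$\kappa(\Phi)(\xi,\eta)=\big(\operatorname{tr}(\rho_\xi\rho_\eta),\ \operatorname{tr}(d(\rho_\xi)\,\rho_\eta)\big),\qquad\beta(\Psi,\Phi)(\xi,\eta)=\operatorname{tr}(\rho_\xi\ell_\eta).$$
Part (b) of the next lemma is a denominator-free form of the Polyakov–Wiegmann identity.

**Lemma 4.1.**

(a) *$\kappa(\Phi)$ satisfies* (Z1)–(Z4) *in every chart.*

(b) *$\kappa(\Psi\Phi)=\kappa(\Psi)+\kappa(\Phi)+\delta\beta(\Psi,\Phi)$.*

(c) *$\beta(\Psi,\Phi)-\beta(\Xi\Psi,\Phi)+\beta(\Xi,\Psi\Phi)-\beta(\Xi,\Psi)=0$.*

*Proof.* We use the Maurer–Cartan equations
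$$\partial_i\rho_j-\partial_j\rho_i=[\rho_i,\rho_j],\qquad\partial_i\ell_j-\partial_j\ell_i=-[\ell_i,\ell_j],$$
and the fact that $\operatorname{tr}([M_1,M_2]M_3)$ is alternating.

(a) Here $h_{ijl}=\operatorname{tr}(\partial_l\rho_i\,\rho_j)$, so (Z1) is clear. Rewriting this as $\operatorname{tr}(\partial_i\rho_l\,\rho_j)+\operatorname{tr}([\rho_l,\rho_i]\rho_j)$ gives (Z2). The left side of (Z3) is
$$\operatorname{tr}\big(\partial_m[\rho_i,\rho_j]\,\rho_l+\partial_m\rho_j\,[\rho_i,\rho_l]+\partial_m\rho_i\,[\rho_l,\rho_j]\big)=0.$$
Both sides of (Z4) equal $\operatorname{tr}(2\rho_iD^{(2)}\rho_i+(D\rho_i)^2)$.

(b) We have $d(\Psi\Phi)(\Psi\Phi)^{-1}=\Psi(\ell+\rho)\Psi^{-1}$. This proves the identity for the $g$-components. It also shows that the component $h_{ijl}$ of $\kappa(\Psi\Phi)$ is
$$\operatorname{tr}\big((\partial_i\ell_l+\partial_l\rho_i+[\ell_l,\rho_i])(\ell_j+\rho_j)\big).$$
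The components of $\kappa(\Psi)$ and $\kappa(\Phi)$ are obtained by putting $\rho=0$ and $\ell=0$ respectively. Subtracting them leaves
$$\operatorname{tr}\big(\rho_j\partial_i\ell_l+\ell_j\partial_l\rho_i+\rho_i[\ell_j,\ell_l]+[\rho_i,\rho_j]\ell_l\big).$$
This is (4.1) for $B_{ij}=\operatorname{tr}(\rho_i\ell_j)$.

(c) Both $\beta(\Xi\Psi,\Phi)-\beta(\Psi,\Phi)$ and $\beta(\Xi,\Psi\Phi)-\beta(\Xi,\Psi)$ take $(\xi,\eta)$ to $\operatorname{tr}(\Psi\rho_\xi\Psi^{-1}\Xi^{-1}\eta(\Xi))$. ∎

### 4.2. Transfer of momenta

Let $p$ be momenta for coordinates $x$, and put $s(\xi)=p_{i(-1)}\xi^i$. For other coordinates $y$, the sections
$$(t_yp)_j=s(\partial/\partial y^j)$$
are momenta for $y$. Clearly $t_y(p+B)=t_yp+B$.

**Lemma 4.2.** *For three coordinate systems $x,y,\tilde y$ we have*
$$\zeta(t_yp)=\zeta(p)-\kappa(\partial x/\partial y),\qquad t_{\tilde y}t_yp=t_{\tilde y}p+\beta(\partial x/\partial y,\ \partial y/\partial\tilde y).$$

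*Proof.* Let $f,e\in\mathcal O$, and let $v\in V_1$ with $\pi v=\eta$. From (V2) and (2.1),
$$\begin{aligned}(p_{i(-1)}f)_{(-1)}e&=p_{i(-1)}(fe)+\partial_ie\,df,\\(p_{i(-1)}f)_{(1)}v&=f\,p_{i(1)}v-[\partial_i,\eta]f,\\(p_{i(-1)}f)_{(0)}p_j&=-p_{i(-1)}\partial_jf+fh_{ij}+g_{ij}\,df.\end{aligned}\tag{4.3}$$
Let $N_\xi$ be the matrix $(\partial_j\xi^i)$. Using the second line twice gives
$$s(\xi)_{(1)}s(\eta)=g(\xi,\eta)-\operatorname{tr}(N_\xi N_\eta).$$
Since $s(\xi)_{(0)}$ is a derivation,
$$s(\xi)_{(0)}s(\eta)=(s(\xi)_{(0)}p_j)_{(-1)}\eta^j+p_{j(-1)}\xi(\eta^j).$$
By the third and first lines of (4.3), this equals
$$s([\xi,\eta])+h(\xi,\eta)-\operatorname{tr}(dN_\xi\,N_\eta).$$
Put $\Psi=\partial x/\partial y$. For $\xi=\partial/\partial y^j$, symmetry of second derivatives gives $N_\xi=\xi(\Psi)\Psi^{-1}$. This proves the first assertion.

Put $\Phi=\partial y/\partial\tilde y$. By (4.3),
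$$(p_{i(-1)}\Psi^i_j)_{(-1)}\Phi^j_l=p_{i(-1)}(\Psi\Phi)^i_l+\partial_i\Phi^j_l\,d\Psi^i_j.$$
For $\xi=\partial/\partial\tilde y^l$, symmetry of second derivatives gives $\partial_i\Phi^j_l=(\xi(\Phi)\Phi^{-1}\Psi^{-1})^j_i$. So the last term is $\beta(\Psi,\Phi)(\xi,\cdot)$. ∎

### 4.3. The complex

Equations (Z1)–(Z4) are $k$-linear. They define a subsheaf $\mathcal Z\subset\mathcal P$ that is independent of coordinates. Indeed, a solution in the coordinates $x$ is some $\zeta(p)$, by Theorem 3.1. Then $\zeta(p)=\zeta(t_yp)+\kappa(\partial x/\partial y)$ is a solution in the coordinates $y$, by Lemmas 2.3 and 4.1(a).

By (4.2), applied to momenta with $\zeta(p)=0$, the map $\delta$ takes values in $\mathcal Z$. We define
$$\mathcal K=[\Omega^1\otimes\Omega^1\xrightarrow{\ \delta\ }\mathcal Z].$$

## 5. The characteristic class and the proof of Theorem A

For an open cover $(U_a)$, a Čech $m$-cochain of $\mathcal K$ is a pair $(B,\zeta)\in C^m(\Omega^1\otimes\Omega^1)\oplus C^{m-1}(\mathcal Z)$. The differential is
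$$\mathbf d(B,\zeta)=(\check dB,\ \check d\zeta+(-1)^m\delta B).$$

For an affine cover, the map from Čech cohomology to $H^m(X,\mathcal K)$ is bijective for $m\le1$ and injective for $m=2$. This follows from the five lemma. The comparison map is bijective in all degrees for the quasi-coherent sheaf $\Omega^1\otimes\Omega^1$, since $X$ is separated. For any sheaf it is bijective in degree $0$ and injective in degree $1$. The same argument applies to any two-term complex whose term of degree $0$ is quasi-coherent.

Let $E$ have transition matrices $\Phi_{ab}$, with $\Phi_{ab}\Phi_{bc}=\Phi_{ac}$. Put
$$\beta_{abc}=\beta(\Phi_{ab},\Phi_{bc}),\qquad\kappa_{ab}=\kappa(\Phi_{ab}),\qquad\mathbf c(\Phi)=(\beta_{abc},\kappa_{ab}).$$
By Lemma 4.1, $\mathbf c(\Phi)$ is a $2$-cocycle. **We define $\widehat{\mathrm{ch}}_2(E)$ to be its class.** Any two trivializing covers are contained in their disjoint union, whose cocycle restricts to both. So the class depends only on $E$.

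*Proof of Theorem A.* Cover $X$ by charts $(U_a,x_a)$. Put $\Phi_{ab}=\partial x_a/\partial x_b$ and $t_a=t_{x_a}$.

Let $V$ be a CDO. Choose momenta $p^a$ on each $U_a$, put $\zeta_a=\zeta(p^a)$, and define $B_{ab}$ by
$$t_bp^a=p^b+B_{ab}.$$
Lemma 4.2 and (4.2) give
$$\zeta_a-\kappa_{ab}=\zeta_b+\delta B_{ab},\qquad B_{ab}+B_{bc}=B_{ac}+\beta_{abc}.\tag{5.1}$$
These equations say that the cochain $\mathbf e(V,p)=(B,-\zeta)$ satisfies $\mathbf d\,\mathbf e(V,p)=\mathbf c(\Phi)$.

Conversely, suppose $(B,\zeta)$ satisfies (5.1). Theorem 3.1 gives a CDO $V_a$ on $U_a$ with momenta $p^a$ and $\zeta(p^a)=\zeta_a$. By the first equation there is a unique isomorphism $F_{ba}:V_a\to V_b$ over $U_a\cap U_b$ taking $t_bp^a$ to $p^b+B_{ab}$. Isomorphisms commute with transfer and with addition of bilinear forms. So $F_{cb}F_{ba}$ takes $t_cp^a=t_ct_bp^a-\beta_{abc}$ to
$$p^c+B_{bc}+B_{ab}-\beta_{abc}=p^c+B_{ac}.$$
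Hence $F_{cb}F_{ba}=F_{ca}$, and the $V_a$ glue to a CDO with cochain $(B,-\zeta)$.

Finally, for a $0$-cochain $C$ we have $\mathbf e(V,p+C)=\mathbf e(V,p)-\mathbf dC$. By Theorem 3.1, an isomorphism $V\to V'$ taking $p$ to $p'+C$ exists exactly when $\mathbf e(V,p)=\mathbf e(V',p')-\mathbf dC$, and it is then unique.

So the groupoid of CDOs is equivalent to the groupoid whose objects are the solutions of $\mathbf d\mathbf e=\mathbf c(\Phi)$, and whose morphisms $\mathbf e\to\mathbf e'$ are the $C$ with $\mathbf dC=\mathbf e'-\mathbf e$. The comparison with Čech cohomology finishes the proof. ∎

## 6. The structure of $\mathcal K$

We prove parts (1) and (2) of Theorem B.

Suppose a section of $\mathcal Z$ has $g=0$ and all $h_{ii}=0$. By (Z1) and (Z2), $h_{ijl}$ is an alternating tensor, and (Z3) says that it is closed. Conversely, closed $3$-forms satisfy (Z1)–(Z4). Thus
$$\Omega^{3,\mathrm{cl}}=\{(g,h)\in\mathcal Z:\ g=0,\ h_{ii}=0\text{ for all }i\}.\tag{6.1}$$
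By (4.1), the component $h_{ii}$ of $\delta B$ is $dB_{ii}$. If $B$ is skew, then $2B_{ii}=0$ and $B(\xi,\xi)=\sum_i(\xi^i)^2B_{ii}$. It follows that $\delta^{-1}(\Omega^{3,\mathrm{cl}})=\widetilde\Omega^2$. Also $\delta=d$ on $\Omega^2$. This gives the inclusions $\mathcal G\subset\widetilde{\mathcal G}\subset\mathcal K$.

We use Cartier's theorem [Ka, Theorem 7.2 and its proof]. Relative Frobenius, which sends $f'$ to $f^2$, identifies $\mathcal O_{X'}$ with the kernel of $d$ on $\mathcal O/2$. On a chart, $\mathcal O/2$ is free over $\mathcal O_{X'}$ on the squarefree monomials in the $x^i$.

By flatness, the $2$-torsion of $\mathcal O$ is $(\mathcal O/2)\otimes_{\bar k}{}_2k$. Using this basis, we see that the functions killed by both $2$ and $d$ form $\mathcal O_{X'}\otimes_{\bar k}{}_2k$. So $B\mapsto\sum_iB_{ii}\,dx'^i$ induces the isomorphism $\widetilde\Omega^2/\Omega^2\cong\Omega^1_{X'}\otimes_{\bar k}{}_2k$. It is independent of coordinates because the image of $B$ takes $\xi'$ to $B(\xi,\xi)$.

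For $\zeta=(g,h)\in\mathcal Z$ we have $dg_{ii}=2h_{ii}$, so $g_{ii}\bmod2$ lies in $\mathcal O_{X'}$. Put
$$\theta(\zeta)=\sum_i(g_{ii}\bmod2)\,dx'^i\in\Omega^1_{X'}.$$
This is also independent of coordinates, because $\theta(\zeta)(\xi')=g(\xi,\xi)\bmod2$.

**Lemma 6.1.** *On sections over a chart, $\theta$ is surjective, with kernel $\delta(\Omega^1\otimes\Omega^1)+\Omega^{3,\mathrm{cl}}$.*

*Proof.* The target is additively generated by the forms $cf^2\,dx'^m$, with $c\in k$ and $f\in A$. Fix one, and put $e=cf^2$ and $\gamma=cf\,df$. Then $d\gamma=0$, $de=2\gamma$ and $D\gamma=D^{(2)}e$. Let $\varepsilon_i$ be $1$ for $i=m$ and $0$ otherwise, and set
$$g_{ij}=e\,\varepsilon_i\varepsilon_j,\qquad h_{ijl}=\gamma_i\varepsilon_j\varepsilon_l-\varepsilon_i\gamma_j\varepsilon_l+\varepsilon_i\varepsilon_j\gamma_l .$$
Equations (Z1) and (Z2) follow from $de=2\gamma$. Equation (Z3) follows from $d\gamma=0$, and (Z4) from $h_{ii}=\varepsilon_i\gamma$. The image of this section under $\theta$ is the chosen form.

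Clearly $\theta$ kills $\delta B$ and $\Omega^{3,\mathrm{cl}}$. Conversely, let $\theta(\zeta)=0$. Each $g_{ii}$ is divisible by $2$, so $g=B+B^t$ for some $B$. Subtracting $\delta B$, we may assume $g=0$. Then $Dh_{ii}=0$ by (Z4).

We claim that a $1$-form $\alpha$ with $D\alpha=0$ equals $df$ for some $f$ with $2f=0$. We have
$$D\alpha=2\alpha_l\,x^l_2+\partial_j\alpha_l\,x^j_1x^l_1.$$
So $2\alpha_l=0$, $\partial_l\alpha_l=0$ and $\partial_j\alpha_l=-\partial_l\alpha_j$ for all $j,l$. Suppose $\alpha_j=0$ for $j<l$, and take $f=x^l\alpha_l$, with no summation. Then $2f=0$, $\partial_lf=\alpha_l$, and $\partial_jf=0$ for $j<l$. Also $D(df)=2D^{(2)}f=0$. Replacing $\alpha$ by $\alpha-df$ and continuing proves the claim.

Choose $f_i$ with $2f_i=0$ and $df_i=h_{ii}$, and let $B=\operatorname{diag}(f_i)$. Then $\zeta-\delta B$ is a closed $3$-form by (6.1). ∎

Put $\mathcal K^{\mathrm{ev}}=[\Omega^1\otimes\Omega^1\to\ker\theta]$. By Lemma 6.1, $\mathcal K/\mathcal K^{\mathrm{ev}}=\Omega^1_{X'}[-1]$, and $\delta$ induces an isomorphism
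$$(\Omega^1\otimes\Omega^1)/\widetilde\Omega^2\ \xrightarrow{\sim}\ \ker\theta/\Omega^{3,\mathrm{cl}}.$$
So $\widetilde{\mathcal G}\to\mathcal K^{\mathrm{ev}}$ is a quasi-isomorphism. This proves Theorem B(1).

For block-triangular transition matrices, $\mathbf c(\Phi)$ is the sum of the cocycles of the diagonal blocks. This gives additivity. Since $\operatorname{tr}(M^2)\equiv(\operatorname{tr}M)^2\bmod2$, we have
$$\theta(\kappa(\Phi))=d\log\det\Phi'.\tag{6.2}$$
This proves Theorem B(2).

## 7. Integral Chern classes

We use the standard projective bundle formula. If $Y\to X$ is the projectivization of a bundle of rank $N$, then the powers of $c_1(\mathcal O(1))$ give
$$H^m(Y,\Omega^{\ge i})=\bigoplus_{j=0}^{N-1}H^{m-2j}(X,\Omega^{\ge i-j}).$$
This follows by filtration from the corresponding formula in Hodge cohomology.

We fix the sign of the inclusion $H^2(X,\mathcal G)\subset H^4(X,\Omega^{\ge2})$ as follows. For line bundles with transition functions $f_{ab}$ and $e_{ab}$, the product of their first Chern classes is the class of $(d\log e_{bc}\wedge d\log f_{ab},\,0)$. Here $\alpha\wedge\gamma=\alpha\otimes\gamma-\gamma\otimes\alpha$.

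For square matrices put
$$Q(M,N)=\sum_{r<s}(M_{rr}N_{ss}-M_{rs}N_{sr}).$$
Then $Q(M,N)+Q(N,M)=\operatorname{tr}M\operatorname{tr}N-\operatorname{tr}MN$. The function $q(M)=Q(M,M)$ is a coefficient of the characteristic polynomial, so it is invariant under conjugation. With $\rho=d\Phi_{ab}\Phi_{ab}^{-1}$, put $C_{ab}(\xi,\eta)=Q(\rho_\xi,\rho_\eta)$, and define
$$\Gamma(\Phi)=\mathbf c(\det\Phi)-\mathbf c(\Phi)+\mathbf d(C,0).\tag{7.1}$$

**Lemma 7.1.** *The cocycle $\Gamma(\Phi)$ takes values in $\mathcal G$, and its class in $H^2(X,\mathcal G)$ is $c_2(E)$.*

*Proof.* Take $\ell=\Phi_{ab}^{-1}\xi(\Phi_{ab})$ and $\rho=\xi(\Phi_{bc})\Phi_{bc}^{-1}$. The bilinear form $\Gamma_{abc}$ takes $(\xi,\xi)$ to
$$\operatorname{tr}\rho\operatorname{tr}\ell-\operatorname{tr}\rho\ell+q(\ell)+q(\rho)-q(\ell+\rho)=0.$$
So it is a $2$-form.

Now take $\rho=d\Phi_{ab}\Phi_{ab}^{-1}$. The section $\Gamma_{ab}\in\mathcal Z$ has $g=0$. By (4.1) and the Maurer–Cartan equation, its other component is
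$$h_{ijl}=Q(\rho_i,[\rho_j,\rho_l])+Q(\rho_j,[\rho_l,\rho_i])-Q([\rho_i,\rho_j],\rho_l).$$
This vanishes for $i=j$, so $\Gamma_{ab}$ is a closed $3$-form by (6.1).

As in §5, the class of $\Gamma(\Phi)$ depends only on $E$. The formulas show that it commutes with pullback. Pullback to the flag bundle of $E$ is injective on $H^4(\Omega^{\ge2})$, so we may assume that the $\Phi_{ab}$ are upper triangular. Let their diagonal entries $f^r_{ab}$ define the line bundles $L_r$.

The commutators above are then strictly upper triangular, so $\Gamma_{ab}=0$. The definition gives
$$\Gamma_{abc}=\sum_{r<s}d\log f^s_{bc}\wedge d\log f^r_{ab}.$$
Its class is $\sum_{r<s}c_1(L_r)c_1(L_s)=c_2(E)$. ∎

Write $\sim$ for equality up to a coboundary of the form $\mathbf d(C,0)$. Such a coboundary is already a coboundary in $\mathcal K^{\mathrm{ev}}$. For transition functions $f$ of a line bundle, $\mathbf c(f^2)=4\mathbf c(f)$ and $\mathbf c(f\oplus f)=2\mathbf c(f)$. So (7.1) gives
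$$\mathbf c(\Phi)\sim\mathbf c(\det\Phi)-\Gamma(\Phi),\qquad2\mathbf c(f)\sim\Gamma(f\oplus f).\tag{7.2}$$
Since $c_2(L\oplus L)=c_1(L)^2$, this proves Theorem B(3).

For Theorem B(4), define
$$\nu(B)=B-B^t,\qquad\nu(g,h)=2(g,h)-\delta g.$$
By (Z1) and (6.1), this is a map of complexes $\mathcal K\to\mathcal G$, and $\nu\iota=2$. For a line bundle, (4.1) gives $2\kappa(f)=\delta(d\log f\otimes d\log f)$. Hence $\nu\mathbf c(f)=(d\log f_{bc}\wedge d\log f_{ab},0)$, which represents $c_1^2$. Applying $\nu$ to the first formula of B(3) completes the proof of Theorem B. ∎

*Proof of Theorem C.* Use the notation of §5. In the frames $dx_a'^1\wedge\dots\wedge dx_a'^n$, a connection on $\omega_{X'}$ is a family of $1$-forms $\gamma_a$ on $X'$ with
$$\gamma_a-\gamma_b=d\log\det\Phi'_{ab}.$$

(1) By (5.1) and (6.2), the forms $\theta(\zeta_a)$ are such a family. They do not depend on the momenta, by (4.2). The resulting connection $\nabla_V$ does not depend on the cover, since we may use all charts at once.

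(2) Given $\nabla=(\gamma_a)$, use Lemma 6.1 to choose $\zeta^0_a\in\mathcal Z(U_a)$ with $\theta(\zeta_a^0)=\gamma_a$. By (6.2), the cocycle
$$\mathbf c(\Phi)+\mathbf d(0,\zeta^0)$$
takes values in $\mathcal K^{\mathrm{ev}}$. Let $\lambda(\nabla)$ be its class in $H^2(X,\mathcal K^{\mathrm{ev}})=H^2(X,\widetilde{\mathcal G})$. Another choice of $\zeta^0$ changes the cocycle by a coboundary in $\mathcal K^{\mathrm{ev}}$. The construction makes sense for any local frames of $T$, and the disjoint-union argument shows that the class is independent of the frames and the cover.

By §5, a CDO with $\nabla_V=\nabla$ corresponds to a solution of $\mathbf d(B,-\zeta)=\mathbf c(\Phi)$ with $\theta(\zeta_a)=\gamma_a$. Equivalently, $(B,\zeta^0-\zeta)$ is a cochain of $\mathcal K^{\mathrm{ev}}$ whose coboundary is the cocycle above. This gives the existence criterion and the torsor statement.

Since $\theta(2\zeta^0)=0$, the class $2\lambda(\nabla)$ is represented by $2\mathbf c(\Phi)$. By (7.2) it equals $c_1^2-2c_2$.

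(3) Choose frames of $T$ whose determinants are squares of frames of $L^{-1}$. Then $\det\Phi=f^2$, where $f$ defines $L^{-1}$, and all $\gamma_a$ vanish. Take $\zeta^0=0$. By (7.2),
$$\mathbf c(\Phi)\sim4\mathbf c(f)-\Gamma(\Phi)\sim2\Gamma(f\oplus f)-\Gamma(\Phi).$$
The class of the right side is $2c_1(L)^2-c_2$. ∎

## 8. Proof of Corollary D

Solutions of (5.1) persist under extension of scalars. So the existence of a CDO is preserved by base change.

**(1)** Here $\widetilde{\mathcal G}=0$, so this is Theorem C(2).

**(2)** The Euler sequence gives $\widehat{\mathrm{ch}}_2(T)=(n+1)\widehat{\mathrm{ch}}_2(\mathcal O(1))$. This vanishes if $n+1=0$ in $k$. Conversely, its image under $\nu$ is $(n+1)c_1(\mathcal O(1))^2$. For $n\ge2$, the class $c_1(\mathcal O(1))^2$ is a $k$-basis of $H^4(\mathbb P^n_k,\Omega^{\ge2})$.

**(3)** Over $\mathbb Z$ we have $H^4(F_m,\Omega^{\ge2})\cong\mathbb Z$. Also $c_1^2=2c_2$, because the Chern numbers over $\mathbb C$ are $8$ and $4$. So a CDO exists over $\mathbb Z[\frac12]$. If $m$ is even, the canonical bundle is a square, and Theorem C gives a CDO over $\mathbb Z$.

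Suppose $m$ is odd and $2\notin k^\times$. Pass to a residue field of characteristic $2$. The canonical bundle has odd degree $m-2$ on the section of self-intersection $-m$. So it has no connection, and Theorem C(1) excludes a CDO.

**(4)** Over every field, $H^j(G/B,\Omega^i)=0$ for $i\ne j$ [Ja, II.6.18]. By cohomology and base change, the same holds over $\mathbb Z$, and the groups $H^i(G/B,\Omega^i)$ are free. Hence $H^0(\mathcal G)=H^1(\mathcal G)=0$, and $H^2(\mathcal G)$ embeds in the free group $H^4(\Omega^{\ge2})=H^2(\Omega^2)$.

The class $c_1^2-2c_2$ is the sum of the squares of the positive roots. This polynomial is invariant under the Weyl group. So the class vanishes over $\mathbb C$, by Borel's presentation of the cohomology ring, and therefore over $\mathbb Z$.

The canonical bundle is a square, so $\omega_{X'}$ has a connection. The connection is unique because $H^0(X',\Omega^1)=0$. Now apply Theorems C and A.

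**(5)** Let $X\subset\mathbb P^2\times\mathbb P^4$ be the hypersurface $s_0t_0+s_1t_1+s_2t_2=0$ over $\mathbb F_2$. Put $L=\mathcal O(1,0)$ and $M=\mathcal O(0,1)$, with first Chern classes $a$ and $b$.

The variety $X$ is a $\mathbb P^3$-bundle over $\mathbb P^2$. So $H^0(\Omega^1)=0$, $\dim H^1(\Omega^1)=2$, and $a^2,ab,b^2$ are linearly independent. The bundle $\omega_X=L^{-2}M^{-4}$ is a square, and
$$c_1^2-2c_2=3a^2+5b^2-(a+b)^2=0.$$

Theorem B(3), applied to $L\oplus M$, gives $\widehat{\mathrm{ch}}_2(LM)=\widehat{\mathrm{ch}}_2(L)+\widehat{\mathrm{ch}}_2(M)+\iota(ab)$. By the Euler and normal bundle sequences,
$$\widehat{\mathrm{ch}}_2(T)=3\,\widehat{\mathrm{ch}}_2(L)+5\,\widehat{\mathrm{ch}}_2(M)-\widehat{\mathrm{ch}}_2(LM)=\iota(ab).$$

By Theorem B(1), the kernel of $\iota$ on $H^2$ has dimension at most $\dim H^1(\Omega^1)+\dim H^0(\Omega^1)=2$. It contains $a^2$, since $\iota(a^2)=2\,\widehat{\mathrm{ch}}_2(L)=0$, and likewise $b^2$. So it does not contain $ab$. By Theorem A, $X$ has no CDO. ∎
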